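\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[The gap theorem without the cone theorem]{The gap theorem for complex hyperbolic manifolds without the cone theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the theorem of G.~Di Cerbo and L.~F.~Di Cerbo that $K_X+\alpha D$ is ample for $\frac13<\alpha<1$ on a smooth toroidal compactification $(X,D)$ of a complex hyperbolic manifold. The proof is the same in every dimension. It replaces the theory of extremal rays with a count of sections extended from the boundary.
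\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a torsion-free non-uniform lattice in $\mathrm{PU}(1,n)$, $n\geq2$, whose parabolic elements are unipotent. It acts on the complex hyperbolic space $\mathcal H^n$, and the quotient $X^o=\mathcal H^n/\Gamma$ is a manifold with finitely many cusps. By work of Ash, Mumford, Rapoport and Tai \cite{AMRT}, Hummel and Schroeder \cite{HS}, and Mok \cite{Mok}, each cusp can be closed with an abelian variety of dimension $n-1$. The result is a compact manifold $X$ with a smooth divisor $D=X\setminus X^o$, and the pair $(X,D)$ is called a toroidal compactification.

The effective bounds obtained by G.~Di Cerbo and L.~F.~Di Cerbo in \cite{DD} come from the following statement, which is their Theorem 1.1. Our purpose is to prove it by simpler means.

\begin{theorem}[Di Cerbo--Di Cerbo]\label{main}
For every toroidal compactification $(X,D)$ and every real number $\alpha\in\left(\frac13,1\right)$, the divisor $K_X+\alpha D$ is ample.
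\end{theorem}

The original proof combines regularization of currents, the cone and contraction theorems, two theorems of Wi\'sniewski, and bend and break on the Baily--Borel compactification $X^*$. Surfaces are treated separately. With the same tools, $K_X$ was later shown to be nef for $n\geq3$ \cite{DD2}. The shortest argument we know is the version of that proof given by Bakker and Tsimerman \cite[\S4]{BT}, which also adapts to surfaces. They take an extremal rational curve from the cone theorem, deform it using the dimension estimate for $\mathrm{Hom}(\pp^1,X)$, and break it on $X^*$. They also prove, analytically, that $K_X+\alpha D$ is ample for $1-\frac{n+1}{2\pi}<\alpha<1$, but this contains Theorem \ref{main} only when $n\geq4$. The recent theorem of Memariansorkhabi and Yeung \cite{MY}, that $K_X$ is ample for $n\geq4$ and $\Gamma$ neat, again depends on the cone theorem.

What we simplify is the machinery behind these arguments. We use no cone, contraction or base point free theorem, no reduction to positive characteristic, no deformation theory, and nothing about $X^*$. The rational curve is found directly, with standard facts about linear series.

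\begin{theorem}\label{curve}
Let $(X,D)$ be a toroidal compactification, let $L=K_X+D$, and set
\[
\tau=\sup\{t>0 \mid L-tD \text{ is ample}\}.
\]
If $\tau<1$, then $X$ contains a rational curve $C$ with $(1-\tau)\,D\cdot C\leq1$.
\end{theorem}

A rational curve has $D\cdot C\geq3$, so Theorem \ref{main} follows. To see the idea, suppose that $N=L-\tau D$ is big and has degree zero on a curve $C$ meeting $D$ in $d$ points. Since $N$ is ample on $D$, a vanishing theorem shows that sections of $L+aN$ take arbitrary values at these points, for $a$ large and divisible. So a line bundle of degree $\tau d<d$ on $C$ has $d$ independent sections. This forces $C$ to be rational and $\tau d=d-1$. The same count, made on a subvariety given by the Nakai--Moishezon criterion, proves that $C$ exists. If $N$ is not big, the curve is a component of a fiber of a ruled surface.

We have not seen this count used for the problem before, but the steps around it have precedents. Applying vanishing to integral divisors near the edge of the ample cone is the mechanism of the rationality theorem, see \cite[Chapter 3]{KM}. The passage to a subvariety of least dimension imitates the usual proof of the Nakai--Moishezon criterion. The metric in Lemma \ref{start} is a smooth version of the tangent line construction at the end of \cite[\S3]{BT}. Lemma \ref{three} is classical and plays the same role in \cite{DD}. Finally, the ruled surface argument in Proposition \ref{notbig} is the one underlying Mori's breaking lemma, and a form of it appears in \cite{DD} for $n=2$.

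Both theorems are proved in Section \ref{gap}. In Section \ref{sharp}, which is not needed for them, we show that Theorem \ref{curve} also recovers the optimal uniform range $\left(\frac14,1\right)$.

\subsection{Preliminaries}\label{prelim}

From the construction of $(X,D)$ we need only the coordinates at a cusp, for which see \cite{Mok} or \cite[\S2]{BT}. Place the cusp at infinity in the model
\[
\mathcal H^n=\{(z,w)\in\cc^{n-1}\times\cc \mid u>0\},\qquad u=\operatorname{Im}w-|z|^2 .
\]
The hyperbolic volume form is a constant multiple of $u^{-n-1}$ times the Euclidean one. The stabilizer of the cusp preserves $u$, and after a dilation its center is generated by $w\mapsto w+4\pi$. For $u_0$ large, the quotients of the horoballs $\{u>u_0\}$ are disjoint neighborhoods of the cusps. Put $q=e^{iw/2}$, so that
\[
u=-\log|q|^2-|z|^2 .
\]
Then $(z,q)$ are local coordinates on $X$ in which $D=\{q=0\}$. The components of $D$ are complex tori, so $L|_D=K_D$ is trivial.

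Besides textbook material from \cite{Har} and \cite{Laz}, we use three general results. They are Theorems 4.3.1, 2.3.18 and 1.4.35 in \cite{Laz}. Subvarieties are always reduced and irreducible.

\begin{theorem}[Kawamata--Viehweg]\label{KV}
If $M$ is a nef and big integral divisor on a smooth complex projective variety $X$, then $H^i(X,K_X+M)=0$ for $i>0$.
\end{theorem}

\begin{theorem}[Nakai--Moishezon, Campana--Peternell]\label{NM}
An $\rr$-Cartier divisor $N$ on a projective scheme is ample if and only if $N^{\dim V}\cdot V>0$ for all subvarieties $V$ of positive dimension.
\end{theorem}

\begin{theorem}[Fujita]\label{Fuj}
On a projective scheme $W$ there is an ample divisor $A$ such that $H^i(W,A+P)=0$ for all $i>0$ and all nef Cartier divisors $P$.
\end{theorem}

\section{The gap theorem}\label{gap}

Hyperbolic geometry enters through two lemmas.

\begin{lemma}\label{three}
If $\nu:\pp^1\to X$ is not constant, then $\nu^{-1}(D)$ is a finite set with at least three points. In particular $D\cdot C\geq3$ for every rational curve $C$.
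\end{lemma}

\begin{proof}
The set is finite because tori contain no rational curves. If it had at most two points, we would get a non-constant holomorphic map $\cc\to X^o$. Its lift to the ball would contradict Liouville's theorem.
\end{proof}

\begin{lemma}\label{start}
The divisor $L-tD$ is ample for all small rational $t>0$.
\end{lemma}

\begin{proof}
We describe a Hermitian metric by its weight $-\log\|e\|^2$ in a local frame $e$. The hyperbolic volume form gives a positively curved metric on $L|_{X^o}$. In a cusp, its weight in the frame $e=dz_1\wedge\dots\wedge dz_{n-1}\wedge dq/q$ is $-(n+1)\log u$, up to an additive constant which we ignore.

Let $0<t<(n+1)/u_0$. By interpolating the derivatives, choose a smooth function $f$ on $(u_0,\infty)$ with $f'<0<f''$ which equals $-(n+1)\log u$ near $u_0$ and $c-tu+e^{-u}$ for large $u$, where $c$ is a constant. Replace the weight with $f(u)$ in each cusp. The curvature stays positive on $X^o$, since
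\[
i\partial\bar\partial f(u)=f''(u)\,i\partial u\wedge\bar\partial u-f'(u)\,i\partial\bar\partial|z|^2>0 .
\]
Near $D$, the weight in the frame $q^te$ of the $\mathbb Q$-line bundle $L-tD$ is
\[
f(u)-t\log|q|^2=c+t|z|^2+|q|^2e^{|z|^2},
\]
which is smooth and strictly plurisubharmonic along $q=0$. Kodaira's embedding theorem now applies.
\end{proof}

Hence $X$ is projective and $-D|_D$ is ample. By convexity, $L-tD$ is ample for every real $t\in(0,\tau)$. Until the end of the proof of Theorem \ref{curve} we assume $\tau<1$, and we write
\[
N=L-\tau D=K_X+(1-\tau)D .
\]
This class lies on the boundary of the ample cone, while $N|_D=-\tau D|_D$ is ample. The next proposition is the main step.

\begin{proposition}\label{big}
If $\tau$ is irrational or $N^n>0$, then there is a rational curve $C$ with $(1-\tau)\,D\cdot C=1$.
\end{proposition}

\begin{proof}
By Theorem \ref{NM} there is a subvariety $V$ of dimension $k\geq1$ with $N^k\cdot V=0$. Take $k$ minimal, so that $N$ is ample on every closed subscheme of smaller dimension. As $N|_D$ is ample, $V\not\subset D$. Moreover $V$ meets $D$, for otherwise $N$ would agree on $V$ with the ample class $L-\frac\tau2D$. Thus $Z=D|_V$ is a nonzero effective Cartier divisor on $V$. For a divisor $P$ on $V$ write $\deg P=N^{k-1}\cdot P$, and set $d=\deg Z>0$.

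For large integers $a$ consider the integral divisors
\[
B_a=(a+1)L-\lfloor a\tau\rfloor D=(a+1)N+(\tau+\{a\tau\})D,
\]
where braces denote the fractional part. They satisfy
\begin{equation}\label{degree}
\deg B_a|_V=(\tau+\{a\tau\})\,d .
\end{equation}
The divisor $B_a-D-K_X=aN+\{a\tau\}D$ is ample if $\{a\tau\}>0$. If $\{a\tau\}=0$, then $\tau$ is rational and this divisor is nef and big by hypothesis. So $H^1(X,B_a-D)=0$ by Theorem \ref{KV}, and sections of $B_a$ extend from $D$ to $X$. They also extend from $Z$ to $D$ by Serre vanishing, since $B_a|_D=-\lfloor a\tau\rfloor D|_D$. Restriction from $X$ to $Z$ factors through $V$, and therefore
\begin{equation}\label{count}
h^0(V,B_a)\geq h^0(Z,B_a)>0\qquad\text{for all large } a .
\end{equation}

Suppose that $k\geq2$. Fix a large $b$ with $\{b\tau\}<1-\tau$, and let $E$ be the divisor of a nonzero section of $B_b|_V$. Then $0<\deg E<d$ by \eqref{degree}. There are infinitely many $a$ with $\{a\tau\}\leq\{b\tau\}$, and for these $B_a-B_b$ has degree at most zero on $V$. Nonzero effective divisors on $V$ have positive degree, so $\oo_V(B_a-B_b)$ is either trivial or without nonzero sections. This sheaf is the kernel of $\oo_V(B_a)\to\oo_E(B_a)$, and \eqref{count} gives
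\begin{equation}\label{compare}
h^0(Z,B_a)\leq h^0(V,B_a)\leq1+h^0(E,B_a).
\end{equation}
Now $N$ is ample on $Z$ and on $E$, and the classes $B_a-aN$ are bounded. Theorem \ref{Fuj} and asymptotic Riemann--Roch yield
\[
h^0(W,B_a)=\chi(W,B_a)=\frac{\deg W}{(k-1)!}\,a^{k-1}+O(a^{k-2}),\qquad W=Z,E .
\]
So \eqref{compare} implies $d\leq\deg E$, which is false.

Thus $V$ is a curve, $d=D\cdot V$ is the length of $Z$, and $\tau d=L\cdot V$ is an integer between $1$ and $d-1$. Let $a$ be a large multiple of $d$. By \eqref{degree} and \eqref{count}, the pull-back of $B_a$ to the normalization of $V$ has degree $\tau d$ and at least $d$ independent sections. A line bundle of degree $r>0$ on a smooth curve has $h^0\leq r+1$, with equality only on $\pp^1$. Hence $\tau d=d-1$ and $C=V$ is rational.
\end{proof}

In the remaining case a multiple of $N$ defines a fibration.

\begin{proposition}\label{notbig}
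If $\tau$ is rational and $N^n=0$, then there is a rational curve $C$ with $(1-\tau)\,D\cdot C\leq1$.
\end{proposition}

\begin{proof}
For $m$ large and divisible, $mN-K_X=(m-1)N+(1-\tau)D$ is ample. By vanishing and Riemann--Roch,
\[
h^0(X,mN)=\frac{-K_X\cdot N^{n-1}}{2(n-1)!}\,m^{n-1}+O(m^{n-2}),
\]
where $-K_X\cdot N^{n-1}=(1-\tau)D\cdot N^{n-1}>0$. So we can fix such an $m$ for which $|mN|$ has an image of dimension $n-1$, see \cite[Corollary 2.1.38]{Laz}. Resolve the base ideal by a map $\mu:X'\to X$, with $X'$ smooth, and write $\mu^*(mN)\sim H+G$. Here $H$ is free, $G$ is effective, and $\mu$ is an isomorphism away from $G$. Let $\phi:X'\to Y$ be the Stein factorization of the map given by $H$. Its general fiber $F$ is a smooth curve, and $H^{n-1}$ is numerically a positive multiple of $F$. Since $\mu^*N$ and $H$ are nef and $G$ is effective,
\[
0\leq\mu^*N\cdot H^{n-1}\leq m^{n-1}N^n=0 .
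\]
Thus $\mu^*N\cdot F=0$, and then $G\cdot F=0$. So $F$ misses $G$ and may be viewed as a curve in $X$ with trivial normal bundle. We have $K_X\cdot F<0$ because $mN-K_X$ is ample. By adjunction,
\begin{equation}\label{fiber}
F\cong\pp^1,\qquad(1-\tau)\,D\cdot F=-K_X\cdot F=2 .
\end{equation}

Let $S\subset X'$ be the preimage of a general complete intersection curve in $Y$; this is all of $X'$ if $n=2$. By Bertini's theorem $S$ is a smooth surface, ruled by the curves $F$. The map $g=\mu|_S$ is birational onto its image, which is not contained in $D$. After blowing down, we may assume that $g$ contracts no $(-1)$-curve lying in a fiber.

The ruling has a reducible fiber. Indeed, $g^*L=g^*(L-\frac\tau2D)+\frac\tau2g^*D$ is nef and big, and it has degree zero on each component of $g^*D$. By the Hodge index theorem these components have negative self-intersection. If all fibers were irreducible, $S$ would be a $\pp^1$-bundle. It would then carry at most one negative curve, necessarily a section \cite[V.2.20 and V.2.21]{Har}. So $F$ would meet $D$ in at most one point, against Lemma \ref{three}.

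The components $R$ of a reducible fiber are smooth rational curves with $K_S\cdot R=-2-R^2\geq-1$. Since $K_S\cdot F=-2$, the fiber has the form $R_1+R_2+R'$, where $R_1$ and $R_2$ are $(-1)$-curves, possibly equal, and $R'\geq0$. Lemma \ref{three} gives $g^*D\cdot R'\geq0$, so $g^*D\cdot R_i\leq\frac12D\cdot F$ for some $i$. By \eqref{fiber}, the curve $C=g(R_i)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
As $N$ is a limit of ample classes, $N^n\geq0$. Hence one of Propositions \ref{big} and \ref{notbig} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\tau<1$, then Theorem \ref{curve} and Lemma \ref{three} give $3(1-\tau)\leq1$. So $\tau\geq\frac23$ in every case. For $\alpha\in\left(\frac13,1\right)$ we have $0<1-\alpha<\tau$, and $K_X+\alpha D=L-(1-\alpha)D$ is ample.
\end{proof}

\section{An application}\label{sharp}

The following refinement is due to L.~F.~Di Cerbo and Stover \cite{DS} for $n=2$, and is contained in \cite{DD2} for $n\geq3$. As observed in \cite{DS}, Hirzebruch's surfaces show that $\frac14$ cannot be lowered. Theorem \ref{curve} reduces it to linear algebra.

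\begin{corollary}
On every toroidal compactification, $K_X+\alpha D$ is ample for $\alpha\in\left(\frac14,1\right)$.
\end{corollary}

\begin{proof}
It suffices to exclude a rational curve with $D\cdot C=3$. By Lemma \ref{three}, its normalization would meet $D$ transversally at three points. Loops around them give three elements of $\Gamma$ with product one, each conjugate in $\mathrm{PU}(1,n)$ to $w\mapsto w+4\pi$. For a suitable sign of the Hermitian form on $\cc^{n+1}$, they lift to unipotent maps
\[
T_j(x)=x+i\langle x,v_j\rangle v_j,\qquad j=1,2,3,
\]
with $v_j\neq0$ isotropic, and $T_1T_2T_3$ is a scalar $\zeta$. The only eigenvalue of $T_1T_2=\zeta T_3^{-1}$ is $\zeta$. This map fixes $v_1^\perp\cap v_2^\perp$ pointwise, and that space is nonzero since $n\geq2$. Therefore $\zeta=1$ and
\[
n+1=\operatorname{tr}(T_1T_2)=n+1-|\langle v_1,v_2\rangle|^2 .
\]
In signature $(1,n)$, orthogonal isotropic vectors are proportional. By cyclic symmetry we get $v_j=c_jv$ for a single vector $v$. But then $T_1T_2T_3(x)=x+i\bigl(\sum_j|c_j|^2\bigr)\langle x,v\rangle v$, which is not the identity.
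\end{proof}

\end{document}
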